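\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{crl}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\Si}{\Sigma}
\newcommand{\Ga}{\Gamma}
\newcommand{\ups}{\upsilon}
\newcommand{\vp}{\varpi}
\newcommand{\vt}{\vartheta}
\newcommand{\ka}{\kappa}
\newcommand{\io}{\iota}
\newcommand{\dbar}{\bar\partial}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Ev}{\mathrm{Ev}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\coker}{coker}

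\begin{document}

\title{A Short Proof of Zinger's Obstruction-Bundle Gluing Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\section{Introduction}

\subsection{Background and Results}

Let $\Si$ be a compact Riemann surface of genus $g\ge2$ and $V$ a compact K\"ahler manifold of complex dimension $n$. Fix a class $\lambda\in H_2(V;\mathbb Z)$, a section $\nu$ of $\Lambda^{0,1}T^*\Si\otimes TV$ over $\Si\times V$, and a product $\mu=\mu_1\times\dots\times\mu_N$ of proper oriented submanifolds of $V$ with
\begin{equation}\label{codim}
\operatorname{codim}\mu=2\big(\langle c_1(V),\lambda\rangle+n(1-g)+N\big).
\end{equation}
Denote by $\cM_{t\nu}$ the set of pairs $(u,y)$, where $u\colon\Si\to V$ is a degree-$\lambda$ solution of $\dbar u=t\nu$ and $y\in\Si^N$. Let $\cM_{t\nu}(\mu)$ be the subset on which $\ev(u,y)=(u(y_l))_l$ lies in $\mu$. If $V$ is semipositive and the data are generic, the signed cardinality of $\cM_{t\nu}(\mu)$ is the invariant of Ruan and Tian \cite{RT}.

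As $t\to0$, some elements of $\cM_{t\nu}(\mu)$ develop bubbles. They account for a difference between this invariant and the number of holomorphic maps from $\Si$. Ionel \cite{I} computed the difference for projective spaces in genus one, using the obstruction bundles of Taubes \cite{T}. Zinger \cite{Z2} computed it for $\mathbb P^2$ and $\mathbb P^3$ in genus two. The analytic basis for such computations is \cite[Theorem 3.29]{Z}. It identifies the solutions near a stratum of bubble maps, with their signs, with the zeros of a section of a finite-rank bundle, and it estimates the terms of that section.

This paper gives a short proof of that theorem, which is Theorem~\ref{main} below. We keep arbitrary bubble trees, ghost components, the constraints, the free choice of slice and obstruction bundle, the estimates, and the signs. No lemma of \cite{Z} is used. One hypothesis of \cite{Z} turns out to be unnecessary. Another is read as a two-point Lipschitz condition, as it is in the original proof; see the remarks after Definition~\ref{setup}. We do not treat \cite[Theorem 3.33]{Z}, a separate result on rational maps.

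Complete gluing theorems in other settings appear in \cite[Chapter 10]{MS}, \cite[Appendix B]{P}, \cite{FOOO} and \cite{HT}. Regular holomorphic maps to complex manifolds are handled by Hardy decompositions in \cite{RRS}, and obstructions at ghost components are studied in \cite{DW}. These works do not produce the section of \cite{Z} for a prescribed slice and obstruction bundle, and we know of no other proof of that statement.

\subsection{Outline of the Proof}

Section~\ref{bubbles} recalls the spaces involved. Section~\ref{gluing} constructs the gluing map and proves the theorem, assuming one proposition, which is proved in Section~\ref{technical}. The Appendix contains the linear estimates. The savings over \cite{Z} come from four places.

\begin{enumerate}
\item The gluing equation is solved modulo a space of forms supported away from the nodes on the principal component. The given obstruction bundle enters only through a final projection. Thus neither it nor a right inverse is ever differentiated.
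\item A solution that is $C^0$-close to a preglued map is automatically close to it in the Sobolev norm, because the nonlinear term can be absorbed. No separate estimate on the necks of an arbitrary solution is needed; compare \cite[\S4.4]{Z}.
\item Reparametrizations of the bubbles act on the gluing data by formulas that remain smooth when the gluing parameters vanish. The finite-dimensional inverse function theorem then gives one chart, in which a degree argument yields surjectivity and injectivity, and in which the sign can be read off. This replaces \cite[\S\S4.2, 4.3, 4.5, 5.1]{Z}.
\item The uniform Sobolev and elliptic estimates both follow from two Cauchy transforms on each neck; compare \cite[\S\S5.2, 5.3]{Z}.
\end{enumerate}

The individual devices have precedents. The setting and the pregluing are from \cite{Z}, and the norms are from Li and Tian \cite{LT}. Obstruction spaces supported away from the nodes, and the action of automorphisms on gluing data, are used by Fukaya and Ono \cite{FO}. Absorption is a standard argument, which \cite[\S4.4]{Z} applies to cut-off maps on the separate components. The splitting on a neck is an inhomogeneous version of the Hardy decomposition in \cite{RRS}. Lemma~\ref{limits} is a $C^0$ version of the uniqueness of Gromov limits \cite[\S5.4]{MS}.

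\subsection{Notation}

Fix $p>2$ and put $\alpha=1-2/p$. Let $\beta\colon\mathbb R\to[0,1]$ be smooth, with $\beta=0$ on $(-\infty,1]$, $\beta=1$ on $[2,\infty)$, and $\beta'>0$ on $(1,2)$. A dot denotes a derivative along a path.

Given a K\"ahler metric on $V$ and a small vector field $\xi$ along a map $u$, let $\Pi_\xi$ be parallel transport along the geodesics from $u$ to $\exp_u\xi$. It is complex linear. The Jacobi equation gives
\begin{equation}\label{jacobi}
\Pi_\xi^{-1}d(\exp_u\xi)=du+\nabla\xi+A(\xi)\,du+B(\xi)\nabla\xi .
\end{equation}
Here $A$ and $B$ are smooth, vanish to second order at $\xi=0$, and are zero if the metric is flat along the geodesic. The same formula holds for a derivative in a parameter, with a further $O(|\xi|^2)$ term if the metric depends on it. The linearization of $\dbar$ at $u$ is $D_u\xi=(\nabla\xi)^{0,1}$.

Let $L_u$ be the linearization of $\dbar-t\nu$ at a solution $u$. We call $(\nu,\mu)$ \emph{regular} if, for $0<t<1$, every $L_u$ is onto and $\ev\colon\cM_{t\nu}\to V^N$ is transverse to $\mu$. Signs are defined as usual \cite[Appendix A]{MS}. Join $L_u$ by a segment to a complex-linear Cauchy--Riemann operator, and take a finite-dimensional complex space $E$ transverse to the images of all operators on the segment. Transporting the complex orientation along the segment orients $L_u^{-1}(E)$. The sign of $(u,y)\in\cM_{t\nu}(\mu)$ is that of the isomorphism
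\begin{equation}\label{sign}
(L_u,d\,\ev)\colon L_u^{-1}(E)\oplus\bigoplus_lT_{y_l}\Si\longrightarrow E\oplus\cN\mu ,
\end{equation}
where $\cN\mu$ is the normal space of $\mu$. It has even dimension by \eqref{codim}.

\section{Bubble Maps and Pregluing}\label{bubbles}

\subsection{Strata of Bubble Maps}

A \emph{bubble type} $\cT$ consists of a finite tree $I$ with root $\hat0$, indices $j_1,\dots,j_N\in I$, and classes $\lambda_i$, $i\in I$, with sum $\lambda$. Let $\hat I=I-\{\hat0\}$ and let $\io_h$ be the parent of $h\in\hat I$. Put $\Si_{\hat0}=\Si$ and $\Si_h=\C\cup\{\infty\}$. Each $h\in\hat I$ with $\lambda_h=0$ is required to have at least two children and marked points in total.

The space $\cH_\cT$ consists of the triples $b=(x,y,u)$ of the following kind. The points $x_h\in\Si_{\io_h}$ and $y_l\in\Si_{j_l}$ are distinct and different from $\infty$. Each $u_i\colon\Si_i\to V$ is holomorphic of degree $\lambda_i$, and $u_h(\infty)=u_{\io_h}(x_h)$. Thus $b$ defines a map $u_b$ on a nodal curve $\Si_b$. Let $D_b$ be the linearized operator on vector fields that agree at the nodes, and put $\Ga_-(b)=\ker D_b$.

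\begin{dfn}
The type $\cT$ is \emph{semiregular} if
\begin{enumerate}
\item the holomorphic maps $u\colon\Si\to V$ of degree $\lambda_{\hat0}$ form a complex manifold with tangent spaces $\ker D_u$;
\item for all $b\in\cH_\cT$ and $h\in\hat I$, both $D_{u_h}$ and the evaluation $\ker D_{u_h}\to T_{u_h(\infty)}V$ are onto.
\end{enumerate}
\end{dfn}

We assume this throughout. Attaching the spheres one at a time, starting from the root, shows that $\cH_\cT$ is a manifold and that $b\mapsto x(b)$ is a submersion. Its fibers have tangent spaces $\Ga_-(b)\oplus\bigoplus_lT_{y_l}\Si_{j_l}$. The same induction shows that $\coker D_b=\coker D_{u_{\hat0}}$, and that $D_b$ has the same index as $D_u$ for a map $u\colon\Si\to V$ of degree $\lambda$. The cokernels form the \emph{cokernel bundle}.

The group $\cG=\mathrm{Aff}(\C)^{\hat I}$ acts on $\cH_\cT$ by reparametrizing the spheres. Scale the fixed metric on $V$ so that nonconstant holomorphic spheres have energy at least~$1$. On $\C\subset\Si_h$, let $m_h$ be the sum of the energy measure of $u_h$ and point masses, of fixed weights at least $1$, at the nodes and marked points. The map $b$ is \emph{balanced} if
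\[
\int z\,dm_h=0\quad\text{and}\quad\int\beta(|z|)\,dm_h=\tfrac12\qquad\text{for all }h\in\hat I .
\]
The first equation determines a unique translation. The second then determines a unique dilation. Indeed, $r\mapsto\int\beta(r|z|)\,dm_h$ increases from $0$ to at least $1$, and its derivative is positive where its value is $\frac12$. So the balanced maps form a submanifold $\cM_\cT^{(0)}$ that meets each $\cG$-orbit transversally in one orbit of rotations.

Let $G$ be the compact group generated by the rotations and the automorphisms of $\cT$. Then $\cM_\cT=\cM_\cT^{(0)}/G$ is the orbifold of isomorphism classes. It has the complex orientation of $\cH_\cT/\cG$. We work with representatives, and all choices are $G$-invariant.

\subsection{Preglued Maps and Their Norms}

Fix a smooth family $g_{V,b}$ of K\"ahler metrics on $V$. Fix also a smooth family $g_x$ of conformal metrics on $\Si$ that are flat near the nodes $x_h\in\Si$. If $\io_h=\hat0$, let $\phi_{x,h}$ be the inverse of the exponential map of $g_x$ at $x_h$. It is a holomorphic coordinate with values in $F_h=T_{x_h}\Si$. Otherwise put $\phi_{x,h}(z)=z-x_h$ and $F_h=\C$. The sum of the lines $F_h$ gives the bundle $F\cT\to\cM_\cT$ of gluing parameters. We write its elements as $\ups=(b,v)$ and put $|\ups|=\sum|v_h|$. The subset $F^\emptyset\cT$ on which all $v_h\ne0$ is a manifold, since $G$ acts freely over it.

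For small $\ups\in F^\emptyset\cT$, define holomorphic coordinates on discs in $\Si$ by
\[
z_{\hat0}=\id_\Si,\qquad z_h=\phi_{x,h}(z_{\io_h})/v_h .
\]
They depend only on $(x,v)$. The $h$-th \emph{neck} is the annulus $|z|,|w|<r_0$, where
\[
z=\phi_{x,h}(z_{\io_h}),\qquad w=1/z_h,\qquad zw=v_h .
\]
The circles $|z|=|w|$ cut $\Si$ into pieces indexed by $I$. The map $q_\ups\colon\Si\to\Si_b$ is $z_i$ on the $i$-th piece, except that on a neck
\begin{equation}\label{q}
q_\ups(z,w)=\Big(\beta\big(|z|/|v_h|^{1/2}\big)z,\ \big(1-\beta(2|z|/|v_h|^{1/2})\big)w\Big)\in\{zw=0\}.
\end{equation}
The \emph{preglued map} is $u_\ups=u_b\circ q_\ups$, with marked points $y_l(\ups)=z_{j_l}^{-1}(y_l)$. It is smooth. It is holomorphic outside the \emph{cutoff annuli} $\frac12\le|z|/|v_h|^{1/2}\le2$. Along $u_\ups$ we use the metric $g_{V,b}$, and we write $D_\ups=D_{u_\ups}$.

From now on $b$ lies in a fixed compact invariant set $Q\subset\cM^{(0)}_\cT$. The radius $r_0$ is fixed and so small that the necks are disjoint, avoid the marked points, and are each mapped into a holomorphic chart of $V$. The numbers $|\ups|$ and $t\ge0$ lie below a threshold, which we lower finitely many times. Constants $C$ do not depend on $\ups$ or $t$. We put
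\[
\vt=t+|\ups|^{1/p}.
\]

Let $g_\ups$ be a conformal metric on $\Si$, smooth in $\ups$. We require it to be the pullback by $q_\ups$ of $g_x$ and the round metrics outside the cutoff annuli, and to be uniformly equivalent to $|dz|^2+|dw|^2$ on the necks. Let $\rho$ be a function uniformly equivalent to $|z|^2+|w|^2$ on the necks and to $1$ elsewhere. The choices in \cite[\S3.3]{Z} have these properties. Using $g_\ups$, define
\[
\|\eta\|_p=\|\eta\|_{L^p}+\|\rho^{-\alpha/2}\eta\|_{L^2},\qquad
\|\xi\|_{p,1}=\|\xi\|_p+\|\nabla\xi\|_p,\qquad \|\eta\|_2=\|\eta\|_{L^2}.
\]
Let $L^p_1(\ups)$ and $L^p(\ups)$ be the resulting spaces of vector fields and $(0,1)$-forms along $u_\ups$.

The constant function $1$ has bounded $\|\cdot\|_p$-norm, since $\alpha<1$. The indicator function of the cutoff annuli has norm at most $C|\ups|^{1/p}$. Together with \eqref{q}, this gives
\begin{equation}\label{basic}
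|du_\ups|\le C,\qquad\|\dbar u_\ups\|_p\le C|\ups|^{1/p},\qquad\|\eta\|_p\le C\|\eta\|_{C^0}.
\end{equation}
The metric $g_\ups$ dominates a fixed metric on $\Si$. Hence $\nu$ and its derivatives in $V$ are bounded with respect to $g_\ups$.

A sequence $(u_k,y_k)$ of marked maps from $\Si$ \emph{converges} to $b^*\in\cH_\cT$ \emph{through} $(x_k,v_k)\to(x^*,0)$ if the corresponding maps $q_k$ satisfy
\[
\sup_\Si d(u_k,u_{b^*}\circ q_k)\to0\qquad\text{and}\qquad q_k(y_{k,l})\to y_l^*\ \text{ for all }l.
\]
Here $u_{b^*}$ is applied on each component separately. This is convergence in the Gromov topology on the space of smooth bubble maps, and closures in that space are tested on sequences. For maps with domain $\Si$ and a limit with domain $\Si$, it is $C^0$-convergence.

\section{The Gluing Map and the Obstruction Section}\label{gluing}

\subsection{Regularizations and Obstruction Bundle Setups}

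Let $\cS\subset\cM_\cT$ be an oriented submanifold on which $\ev$ is transverse to $\mu$, and put $\cS(\mu)=\cS\cap\ev^{-1}(\mu)$. Let $\cN^\mu$ be the normal bundle of $\cS(\mu)$ in $\cS$, oriented by $d\,\ev$. Let $\cN\cS$ be the normal bundle of $\cS$. Put $F\cS=\cN\cS\oplus F\cT$ and $F^\emptyset\cS=\cN\cS\oplus F^\emptyset\cT$. For $\ups=(b,\vec n,v)\in F\cS$, put $|\ups|=|\vec n|+\sum|v_h|$. A subscript $\delta$ restricts to $|\ups|<\delta$.

A \emph{regularization} \cite[Definition 3.27]{Z} gives orientation-preserving tubular neighborhood maps for $\cS(\mu)\subset\cS\subset\cM_\cT$. They come with linear lifts to the lines $F_h$ and to the cokernel bundle, equal to the identity along the zero sections. We need only the composite
\[
\Phi\colon(\cN^\mu\oplus F\cS)|_{\cS(\mu)}\longrightarrow F\cT ,\qquad(\sigma,\ups)\longmapsto\Phi(\sigma,\ups).
\]
Near the zero section it is an orientation-preserving diffeomorphism. A \emph{fiber} of $\Phi$ is obtained by varying $\sigma$ alone.

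Along a path $\ups(s)=(b(s),v(s))$ in a fiber, $v_h(s)=\ell_h(s)v_h(0)$, where the linear maps $\ell_h(s)$ do not depend on $v$. The nodes may move much farther than the size of the bubbles, so maps along such a path are compared by \emph{shifts}. A shift is built from diffeomorphisms $f_{s,i}$ of $\Si_i$ that depend smoothly on the path and on $s$, but not on $v$. They satisfy $f_{0,i}=\id$, they are the identity near $\infty$, and
\[
\phi_{x(s),h}\circ f_{s,\io_h}=\ell_h(s)\,\phi_{x(0),h}\qquad\text{near }x_h(0).
\]
They fit together into diffeomorphisms $f_s$ of $\Si$ such that $z_i(s)\circ f_s=f_{s,i}\circ z_i(0)$ on the $i$-th piece. The maps $\tilde q_\vp$ of \cite[\S3.4]{Z} are of this form. We fix such shifts, and we take $r_0$ so small that the identities above hold on the necks.

\begin{dfn}\label{setup}
An \emph{obstruction bundle setup} consists of smooth complex finite-rank subbundles $\tilde\Ga_-(\ups)\subset L^p_1(\ups)$ and $\Ga_-^{0,1}(\ups)\subset L^p(\ups)$ over the small elements of $F^\emptyset\cT$, and a smooth family of oriented isomorphisms $R_\ups\colon\coker D_b\to\Ga^{0,1}_-(\ups)$. Let $\bar\pi_\ups$ and $\pi^{0,1}_{\ups,-}$ be the $L^2$-projections onto the two subbundles, and put $\tilde\Ga_+(\ups)=\ker\bar\pi_\ups$. The following conditions are required.
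\begin{enumerate}
\item[(T1)] If $\ups_k\to(b,0)$, a subsequence of the spaces $\tilde\Ga_-(\ups_k)$ has bases that are bounded in $\|\cdot\|_{p,1}$ and converge, locally uniformly away from the nodes, to a basis of a space whose $L^2$-projection to $\Ga_-(b)$ is an isomorphism.
\item[(T2)] Every smooth family $\xi_s\in\tilde\Ga_+(\ups(s))$ satisfies
\[
\big\|\bar\pi_{\ups(0)}\nabla_s(\xi_s\circ f_s)|_{s=0}\big\|_2\le C\|\xi_0\|_{p,1}
\]
in each of the following two cases:
\begin{enumerate}
\item[(a)] $f_s=\id$ and $|\dot b|+\sum_h\big(|\dot v_h/v_h|+|\dot z_h|_{z_h=0}\big)\le1$;
\item[(b)] $\ups(s)$ runs at unit speed in a fiber of $\Phi$, and $f_s$ is the shift.
\end{enumerate}
\item[(O)] Every $\eta\in\Ga^{0,1}_-(\ups)$ satisfies $\|\eta\|_p\le C\|\eta\|_2$ and $\|D_\ups^*\eta\|_{L^1}\le C|\ups|^{1/p}\|\eta\|_2$.
\end{enumerate}
\end{dfn}

\noindent\emph{Remarks:} (1) Conditions (T1) and (O) are parts (1) of Definitions 3.11 and 3.13 in \cite{Z}, with the omitted factor $\|\eta\|_2$ restored in the last inequality. Part (2) of Definition 3.13 is not needed.

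\noindent(2) Parts (2a) and (2b) of \cite[Definition 3.11]{Z} are Lipschitz bounds on $\bar\pi$ along the two kinds of paths. Applying them to $\xi_s$, which $\bar\pi_{\ups(s)}$ annihilates, and letting $s\to0$ gives (T2). The last term in (a) is the speed of the center of a bubble in units of its size, which is what the norm $\|\vp\|_\ups$ of \cite{Z} measures. Part (2b) is written there with one end of the displacement at $\sigma=0$. We take it to hold between any two points of a fiber, as the proof of \cite[Lemma 3.28]{Z} does, and we make no claim under the narrower reading.

\subsection{The Linear Problem}

The following estimates are proved in the Appendix.

\begin{lmm}\label{elliptic}
(1) For $\xi\in L^p_1(\ups)$,
\[
\|\xi\|_{C^0}+\|\xi\|_{p,1}\le C\big(\|D_\ups\xi\|_p+\|\xi\|_p\big)\le C'\|\xi\|_{p,1}.
\]
(2) Suppose $\ups_k\to(b,0)$ and $\xi_k\in L^p_1(\ups_k)$ is bounded. Then a subsequence converges, locally uniformly away from the nodes, to a continuous vector field $\xi$ on $\Si_b$, and $\|\xi_k\|_{C^0}\to\|\xi\|_{C^0}$.
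\end{lmm}

The parts of the necks with $|z|,|w|<r$ have area $O(r^2)$. Hence $L^2$-products of uniformly bounded sequences pass to limits of this kind. By (T1), the pairing of $\tilde\Ga_-(\ups)$ with $\{\xi\circ q_\ups:\xi\in\Ga_-(b)\}$ is therefore uniformly nondegenerate for small $\ups$. So there is a unique complex-linear map $\ka=\ka_\ups\colon L^p_1(\ups)\to\Ga_-(b)$ with $\xi-(\ka\xi)\circ q_\ups\in\tilde\Ga_+(\ups)$. It is smooth in $\ups$, and
\begin{equation}\label{kappa}
\ker\ka=\tilde\Ga_+(\ups),\qquad\ka(\xi\circ q_\ups)=\xi\ \text{ for }\xi\in\Ga_-(b),\qquad|\ka\xi|\le C\|\bar\pi_\ups\xi\|_2 .
\end{equation}

Choose functions $\chi_b\colon\Si\to[0,1]$, smooth in $b$ and not identically zero, that vanish on the discs $|\phi_{x,h}|\le r_0$ about the nodes in $\Si$. Put
\[
E_b=\chi_b\cdot\ker D^*_{u_{\hat0}} .
\]
If $\eta\in\ker D^*_{u_{\hat0}}$ and $\chi_b\eta$ lies in the image of $D_{u_{\hat0}}$, then $\int\chi_b|\eta|^2=0$, and $\eta=0$ by unique continuation. Thus the spaces $E_b$ form a smooth complex bundle complementary to that image. Since $u_\ups=u_{\hat0}$ on the support of $\chi_b$, we regard $E_b$ as a subspace of $L^p(\ups)$.

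\begin{prp}\label{linear}
The map
\[
L^p_1(\ups)\oplus E_b\longrightarrow L^p(\ups)\oplus\Ga_-(b),\qquad(\xi,e)\longmapsto(D_\ups\xi+e,\ \ka\xi),
\]
is an isomorphism with uniformly bounded inverse.
\end{prp}

\begin{proof}
The index is zero, so a uniform lower bound suffices. Suppose there is none. Then there are $\ups_k\to(b,0)$ and unit vectors $(\xi_k,e_k)$ whose images tend to zero. By Lemma~\ref{elliptic}(2), a subsequence has a limit $(\xi,e)$. The equation $D_b\xi+e=0$ holds away from the nodes, and hence across them because $\xi$ is continuous. So $e=0$ and $\xi\in\Ga_-(b)$. By \eqref{kappa}, $\ka\xi_k\to\xi$, and so $\xi=0$. Then $\|\xi_k\|_p\le C\|\xi_k\|_{C^0}\to0$, and Lemma~\ref{elliptic}(1) gives $\|\xi_k\|_{p,1}\to0$. This is a contradiction.
\end{proof}

\begin{crl}\label{projection}
The projection $\pi^{0,1}_{\ups,-}\colon E_b\to\Ga^{0,1}_-(\ups)$ is a complex-linear isomorphism.
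\end{crl}

\begin{proof}
The dimensions agree. Suppose $\eta\in\Ga^{0,1}_-(\ups)$ is orthogonal to $E_b$. Write $\eta=D_\ups\xi+e$ with $\|\xi\|_{C^0}\le C\|\eta\|_p$. By (O),
$\|\eta\|_2^2=\langle\xi,D_\ups^*\eta\rangle\le C|\ups|^{1/p}\|\eta\|_2^2$, so $\eta=0$.
\end{proof}

\subsection{The Gluing Map}

For small $\xi\in L^p_1(\ups)$, equation \eqref{jacobi} gives
\begin{equation}\label{F}
\cF(\xi):=\Pi_\xi^{-1}(\dbar-t\nu)(\exp_{u_\ups}\xi)=\dbar u_\ups+D_\ups\xi+N(\xi)-t\nu_\xi ,
\end{equation}
where
\[
N(\xi)=\big(A(\xi)du_\ups+B(\xi)\nabla\xi\big)^{0,1},\qquad\nu_\xi=\Pi_\xi^{-1}\nu(\cdot,\exp_{u_\ups}\xi).
\]
Pointwise, $|N(\xi)|\le C|\xi|^2(1+|\nabla\xi|)$ and $|\nu_\xi-\nu_0|\le C|\xi|$. The derivative of $N$ in a direction $\zeta$ is bounded by $C|\xi||\zeta|(1+|\nabla\xi|)+C|\xi|^2|\nabla\zeta|$. By \eqref{basic} and Lemma~\ref{elliptic}(1),
\begin{align}
\|N(\xi)\|_p&\le C\|\xi\|_{C^0}\|\xi\|_{p,1}&&\text{if $\|\xi\|_{C^0}$ is small},\label{absorb}\\
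\|d\cF_\xi-D_\ups\|&\le C\big(t+\|\xi\|_{p,1}\big)&&\text{if $\|\xi\|_{p,1}$ is small}.\label{dF}
\end{align}

\begin{prp}\label{solve}
There is $\epsilon_0>0$ such that, for all small $\ups$ and $t$, the equation
\begin{equation}\label{eq}
\cF(\xi)+e=0,\qquad\xi\in\tilde\Ga_+(\ups),\quad e\in E_b ,
\end{equation}
has exactly one solution $(\xi_{\ups,t},e_{\ups,t})$ with $\|\xi\|_{C^0}\le\epsilon_0$. It is smooth, it depends smoothly on $\ups$, and $\|\xi_{\ups,t}\|_{p,1}+\|e_{\ups,t}\|_p\le C\vt$.
\end{prp}

\begin{proof}
We have $\|\cF(0)\|_p\le C\vt$. By Proposition~\ref{linear}, \eqref{dF} and the contraction principle, there is a unique solution in a fixed small ball of $\tilde\Ga_+(\ups)\oplus E_b$, and it satisfies the stated bound. Now let $(\xi,e)$ be any solution with $\|\xi\|_{C^0}\le\epsilon_0$. Proposition~\ref{linear} and \eqref{absorb} give
\[
\|\xi\|_{p,1}+\|e\|_p\le C\vt+C\epsilon_0\|\xi\|_{p,1}.
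\]
If $C\epsilon_0\le\frac12$, the last term is absorbed, and the solution lies in that ball. Smoothness follows from elliptic regularity and the implicit function theorem in each Sobolev space on $\Si$.
\end{proof}

Define the \emph{gluing map} and its evaluation by
\[
\gamma_t(\ups)=\big(\tilde u_{\ups,t},y(\ups)\big),\qquad\tilde u_{\ups,t}=\exp_{u_\ups}\xi_{\ups,t},\qquad\Ev_t=\ev\circ\gamma_t .
\]
Then $\gamma_t(\ups)\in\cM_{t\nu}$ if and only if $e_{\ups,t}=0$. In that case, with $\xi=\xi_{\ups,t}$, put
\[
L=\Pi_\xi^{-1}L_{\tilde u_{\ups,t}}\Pi_\xi=d\cF_\xi\circ(1+B(\xi))^{-1}.
\]
This is a real Cauchy--Riemann operator, and $\|L-D_\ups\|\le C\vt$ by \eqref{dF}. Hence Proposition~\ref{linear} holds for every operator on the segment from $D_\ups$ to $L$. It follows that
\begin{equation}\label{orient}
\ka\colon L^{-1}(E_b)\longrightarrow\Ga_-(b)\quad\text{is an orientation-preserving isomorphism},
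\end{equation}
with uniformly bounded inverse. For a tangent vector $\dot\ups$, let $\zeta(\dot\ups)$ be the derivative of $\tilde u_{\ups,t}$, transported back by $\Pi_\xi^{-1}$. Differentiating \eqref{eq} at a point where $e=0$ gives
\begin{equation}\label{tangent}
L\zeta(\dot\ups)=-\dot e\in E_b,\qquad\text{and so}\qquad\|\zeta(\dot\ups)\|_{C^0}\le C|\ka\zeta(\dot\ups)| .
\end{equation}

The next proposition is proved in Section~\ref{technical}.

\begin{prp}\label{param}
Over any compact subset of the interior of $Q$, the following hold for $t,t_k$ and $|\ups|,|\ups'|$ below a fixed threshold.
\begin{enumerate}
\item If $(u_k,y_k)\in\cM_{t_k\nu}$ converges to $b^*$, then $(u_k,y_k)=\gamma_{t_k}(\ups_k)$ for large $k$, with $\ups_k\to(b^*,0)$. If it converges to $\gamma_t(\ups)\in\cM_{t\nu}$, the same holds with $\ups_k\to\ups$.
\item If $\gamma_t(\ups)=\gamma_t(\ups')\in\cM_{t\nu}$, then $\ups=\ups'$ in $F^\emptyset\cT$.
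\item If $\gamma_t(\ups)\in\cM_{t\nu}$, then $\dot\ups\mapsto(\ka\zeta(\dot\ups),\dot y(\ups))$ is an orientation-preserving isomorphism from $T_\ups F^\emptyset\cT$ to $\Ga_-(b)\oplus\bigoplus_lT_{y_l(\ups)}\Si$.
\end{enumerate}
\end{prp}

\subsection{Imposing the Constraints}

\begin{lmm}\label{fiber}
Along a unit-speed path $\ups(s)$ in a fiber of $\Phi$, the curves $\Ev_t(\ups(s))$ and $\ev(b(s))$ differ by at most $C\vt$ in $C^1$.
\end{lmm}

\begin{proof}
We work at $s=0$ and pull everything back by the shift. Put $W_s=u_{\ups(s)}\circ f_s$, $\xi_s=\xi_{\ups(s),t}\circ f_s$ and $e_s=f_s^*e_{\ups(s),t}$. Let $\mathfrak j_s$ be the pulled-back complex structure. We first bound the variation of the coefficients of \eqref{eq} with respect to $g_\ups$.

The derivatives $\dot W$, $\nabla_sdW$ and $\frac{d}{ds}\mathfrak j_s$ are bounded. Off the necks, $W_s$ and $\mathfrak j_s$ are given in the coordinates $z_i$ by smooth families that do not depend on $v$. On a neck, $f_s$ is holomorphic, fixes $w$, and multiplies $z$ by $\ell_h(s)$, so the bounds follow from \eqref{q}. The form $\dbar_{\mathfrak j_s}W_s$ is supported in the cutoff annuli. Hence its derivative has $\|\cdot\|_p$-norm at most $C|\ups|^{1/p}$.

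The derivative of $f_s^*\nu$ is also bounded. To see this, write $z_i=(\phi-c_i)/r_i$, where $\phi$ is the flat coordinate on $\Si$ at the node below $i$. Both $\dot c_i$ and $\dot r_i/r_i$ are bounded. On the $i$-th piece, $f_s$ is given in these coordinates by
\[
\phi\longmapsto c_i(s)+r_i(s)f_{s,i}\big((\phi-c_i)/r_i\big).
\]
Its $s$-derivative is bounded in $C^1$ for a fixed metric on $\Si$, and $g_\ups$ dominates that metric.

Now differentiate the pullback of \eqref{eq} covariantly in $s$, using \eqref{F}. Write $e_s$ in a smooth frame of $E_{b(s)}$, and let $e'\in E_b$ be obtained by differentiating its coefficients. Then
\[
d\cF_\xi(\nabla_s\xi)+e'=-\nabla_s(\dbar_{\mathfrak j_s}W_s)+O\big(t+|\xi|+|\nabla\xi|+\|e\|_p\big)
\]
pointwise. The error includes the curvature term from commuting $\nabla_s$ with $\nabla$, and the variation of $g_{V,b}$. The right side has norm at most $C\vt$. Also $|\ka\nabla_s\xi|\le C\vt$, by (T2b) and \eqref{kappa}. Proposition~\ref{linear} and \eqref{dF} therefore give $\|\nabla_s\xi\|_{C^0}\le C\vt$.

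Near a marked point, use the coordinate $z_{j_l}$ and a holomorphic chart of $V$. There $\dbar(\tilde u_{\ups,t}-u_\ups)=t\nu-\Pi_\xi e$ has $L^p_1$-norm $O(\vt)$. The interior elliptic estimate gives $|\nabla\xi|\le C\vt$ at the marked point. The point $f_s^{-1}(y_l(\ups(s)))$ moves at bounded speed, and $W_s$ sends it to the $l$-th component of $\ev(b(s))$. The bounds on $\xi$, $\nabla\xi$ and $\nabla_s\xi$ now give the claim.
\end{proof}

\begin{crl}\label{constraints}
Let $K\subset\cS(\mu)$ be precompact, with closure in the interior of $Q$. There is $r>0$ such that, for all small $t$ and $\ups\in F^\emptyset\cS|_K$, exactly one $\sigma=\varphi_t(\ups)$ with $|\sigma|<r$ satisfies $\Ev_t(\Phi(\sigma,\ups))\in\mu$. The section $\varphi_t$ is smooth, and $|\varphi_t(\ups)|\le C\vt$. At that point, $\partial_\sigma(\Ev_t\circ\Phi)\colon\cN^\mu\to\cN\mu$ is an orientation-preserving isomorphism.
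\end{crl}

\begin{proof}
Locally write $\mu$ as the zero set of a submersion $m$. By Lemma~\ref{fiber}, the function $\sigma\mapsto m(\Ev_t(\Phi(\sigma,b,\vec n,v)))$ is within $C\vt$, in $C^1$, of $\sigma\mapsto m(\ev(\Phi(\sigma,b,0,0)))$. The latter vanishes at $\sigma=0$, where its derivative is an orientation-preserving isomorphism. The contraction principle applies on a ball whose radius is uniform over the closure of $K$. Uniqueness shows that the local solutions agree and are equivariant.
\end{proof}

\subsection{The Main Theorem}

\begin{thm}[{Zinger \cite[Theorem 3.29]{Z}}]\label{main}
Suppose $\cT$ is semiregular, $(\nu,\mu)$ is regular and satisfies \eqref{codim}, and $\cS\subset\cM_\cT$ is an oriented submanifold on which $\ev$ is transverse to $\mu$. Fix a regularization $\Phi$ and an obstruction bundle setup. For every precompact open $K\subset\cS(\mu)$, there are an open neighborhood $U_K$ of $K$ in the space of smooth bubble maps through $\mu$, and $\delta,\epsilon,C>0$, such that the following hold for all $t\in(0,\epsilon)$.
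\begin{enumerate}
\item For small $\ups\in F^\emptyset\cT$ over a neighborhood of the closure of $K$, there are $\xi_{\ups,t}\in\tilde\Ga_+(\ups)$ and $(0,1)$-forms $\nu_{\ups,t}$ and $\tilde\eta_{\ups,t}$, depending smoothly on $\ups$, with
\[
\|\nu_{\ups,t}-\nu\|_2\le C\vt,\qquad\|\xi_{\ups,t}\|_{p,1}\le C\vt,\qquad\|\tilde\eta_{\ups,t}\|_p\le C\vt^2 ,
\]
where $\vt=t+|\ups|^{1/p}$. If $g_{V,b}$ is flat on the ball of radius $C\vt$ about $u_\ups(z)$, then $\tilde\eta_{\ups,t}(z)=0$. These define a section $\psi_t$ of the cokernel bundle by
\[
R_\ups\psi_t(\ups)=\pi^{0,1}_{\ups,-}\big(t\nu_{\ups,t}-\dbar u_\ups-D_\ups\xi_{\ups,t}-\tilde\eta_{\ups,t}\big).
\]
\item There is a smooth section $\varphi_t$ of $\cN^\mu$ over $F^\emptyset\cS_\delta|_K$ with $|\varphi_t(\ups)|\le C\vt$ and the following property. Put
\[
\psi_t^\mu(\ups)=\psi_t\big(\Phi(\varphi_t(\ups),\ups)\big),
\]
identifying fibers of the cokernel bundle by the lift of $\Phi$. Then $\psi^\mu_t$ is transverse to zero, and
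\[
\ups\longmapsto\gamma_t\big(\Phi(\varphi_t(\ups),\ups)\big)
\]
is a sign-preserving bijection from its zero set onto $\cM_{t\nu}(\mu)\cap U_K$.
\end{enumerate}
\end{thm}

\noindent\emph{Remark:} In \cite{Z} the flat ball has radius $C\delta$. That form follows by enlarging $C$ once $\delta$ and $\epsilon$ are fixed.

\begin{proof}
(1) Choose $Q$ with the closure of $K$ in its interior. Take $\xi=\xi_{\ups,t}$ from Proposition~\ref{solve}, and put $\nu_{\ups,t}=\nu_\xi$ and $\tilde\eta_{\ups,t}=N(\xi)$. The bounds follow from that proposition and \eqref{absorb}. The statement about flat balls holds because $\|\xi\|_{C^0}\le C\vt$, and $A$ and $B$ vanish along geodesics on which the metric is flat. By \eqref{F} and \eqref{eq},
\[
R_\ups\psi_t(\ups)=\pi^{0,1}_{\ups,-}e_{\ups,t}.
\]
By Corollary~\ref{projection}, $\psi_t$ and $e_{\cdot,t}$ differ by an oriented bundle isomorphism.

(2) Take $r$ and $\varphi_t$ from Corollary~\ref{constraints}, with $r$ so small that $\Phi$ is an embedding on the region used. Take $\delta$ and $\epsilon$ below all the thresholds above. The stated map sends zeros of $\psi_t^\mu$ into $\cM_{t\nu}(\mu)$. It is injective by Proposition~\ref{param}(2).

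Let $\mathcal Z$ be the union of its images over $t\in(0,\epsilon)$. Let $\mathcal Y$ be the complement of $\mathcal Z$ in $\bigcup_{0<t<\epsilon}\cM_{t\nu}(\mu)$. We claim that no sequence in $\mathcal Y$ converges to a point of $K\cup\mathcal Z$. By Proposition~\ref{param}(1), the terms of such a sequence would eventually have the form $\gamma_{t_k}(\Phi(\sigma_k,\ups_k))$. Since $K$ is open, they would have $\ups_k\in F^\emptyset\cS_\delta|_K$ and $|\sigma_k|<r$. They satisfy the constraints, so $\sigma_k=\varphi_{t_k}(\ups_k)$, and they lie in $\mathcal Z$. This proves the claim.

Let $U_K$ be any open set that contains $K\cup\mathcal Z$ and misses $\mathcal Y$. An element of $\cM_{t\nu}(\mu)\cap U_K$ lies in $\mathcal Z$, so it comes from a zero $\ups$ of $\psi^\mu_{t'}$ for some $t'$. By the uniqueness statements in Proposition~\ref{solve} and Corollary~\ref{constraints}, it also comes from $\ups$ as a zero of $\psi^\mu_t$. So the map is onto.

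It remains to compare signs. Consider a point of $F^\emptyset\cT$ where $e=0$ and $\Ev_t\in\mu$. By \eqref{orient}, \eqref{tangent} and Proposition~\ref{param}(3), the map $\dot\ups\mapsto(\zeta(\dot\ups),\dot y(\ups))$ is an orientation-preserving isomorphism onto $L^{-1}(E_b)\oplus\bigoplus_lT_{y_l(\ups)}\Si$. Its composite with the isomorphism \eqref{sign} is
\[
(-de,\ d\,\Ev_t)\colon T_\ups F^\emptyset\cT\longrightarrow E_b\oplus\cN\mu .
\]
So this map is an isomorphism, and its sign is that of the solution. In the coordinates given by $\Phi$, the kernel of its second component is the tangent space to the graph of $\varphi_t$. That component preserves orientation on $\cN^\mu$, by Corollary~\ref{constraints}. Since $E_b$ and $\cN^\mu$ have even dimension, the sign equals that of $de$ on the graph, which is the sign of $d\psi_t^\mu$.
\end{proof}

\section{Injectivity, Surjectivity, and Orientation}\label{technical}

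\subsection{A Chart on the Space of Gluing Parameters}

Fix $b^*\in\cM^{(0)}_\cT$ and a local slice $\cB\subset\cM^{(0)}_\cT$ through $b^*$ for the rotations. Then $(b,g)\mapsto g^{-1}b$ is an orientation-preserving local diffeomorphism from $\cB\times\cG$ to $\cH_\cT$. Using fixed holomorphic coordinates on $\Si$, we regard all $x_h$, $v_h$ and $y_l$ as complex numbers. Note that $\phi_{x,h}'(x_h)=1$.

Fix a \emph{reference} $(x^0,v^0)$ near $(x^*,0)$, with coordinates $z_h^0$. For $g\in\cG$ near the identity, put $a_h=g_h^{-1}(0)$. We look for $(x,v)$ such that each transition map $\tau_h=z_h\circ(z_h^0)^{-1}$ has the same $1$-jet at $a_h$ as $g_h$. Put $\tau_{\hat0}=\id$ and $H_h=\tau_{\io_h}\circ\phi_{x^0,h}^{-1}$. Then $\tau_h(Z)=\phi_{x,h}(H_h(v_h^0Z))/v_h$. So the unique solution is given, one level of the tree at a time, by
\begin{gather}
x_h=H_h(v_h^0a_h),\qquad v_h=v_h^0\,H_h'(v_h^0a_h)/g_h',\qquad\tau_h(Z)=(Z-a_h)\,\Theta_h(v_h^0Z),\label{action}\\
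\Theta_h(z)=\frac{g_h'}{H_h'(v_h^0a_h)}\int_0^1(\phi_{x,h}\circ H_h)'\big((1-s)v_h^0a_h+sz\big)\,ds .\notag
\end{gather}
Write $x=X(g)$ and $v=Y(g)$.

These formulas involve no division by $v^0$. Hence $x_h$, $v_h/v_h^0$ and the nonvanishing holomorphic functions $\Theta_h$ are smooth in $(g,x^0,v^0)$, \emph{including at $v^0=0$}. At $v^0=0$ we get $\tau_h=g_h$ and $X(g)=g\cdot x^0$. If all $v_h^0\ne0$, then $g\mapsto(X(g),Y(g))$ is an orientation-preserving local diffeomorphism, because its differential is block triangular with invertible complex-linear diagonal blocks.

The formulas remain valid if the reference uses a different smooth family of coordinates $\phi$. With $g=1$, they show that Gromov convergence does not depend on that family.

\begin{lmm}\label{chart}
There is a ball $O$ about $0$ in $\Ga_-(b^*)\oplus\C^N$ with the following property. For each reference near $(x^*,0)$ with all $v_h^0\neq0$, there is an orientation-preserving local diffeomorphism $\vp\mapsto\ups(\vp)=(b,v)$ from $O$ to $F^\emptyset\cT$, with $b\in\cB$, such that the following hold.
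\begin{enumerate}
\item Suppose the references tend to $(x^*,0)$. Let $\ups_k=(b_k,v_k)$ satisfy $b_k\in\cB$ and $b_k\to b^*$, and suppose its transition maps $\tau_h$ tend to the identity. Then $\ups_k=\ups(\vp_k)$ for large $k$, with $\vp_k\to0$.
\item For unit vectors $\dot\vp$, the speed in (T2a) and $\|\dot u_\ups\|_{C^0}$ are uniformly bounded.
\item Let $\dot\vp=(\xi',y')$. As $(\vp,x^0,v^0)\to(0,x^*,0)$, we have $\ups(\vp)\to(b^*,0)$ and $\tau_h\to\id$. In the reference coordinates, $\dot y(\ups)\to y'$, and $\dot u_\ups\to\xi'$ locally uniformly away from the nodes.
\end{enumerate}
\end{lmm}

\begin{proof}
Choose a map $P$ from a neighborhood of $b^*$ in $\cH_\cT$ to $\Ga_-(b^*)\oplus\C^N$ with $P(b^*)=0$, whose differential is the identity on the tangent space of the fiber $x=x^*$. Consider
\[
(b,g)\longmapsto\big(P(g^{-1}b),\ x(b)-X(g)\big)\qquad\text{on }\cB\times\cG .
\]
For the reference $(x^*,0)$, its differential at $(b^*,1)$ is that of $(b,g)\mapsto(P,x)(g^{-1}b)$. This is an orientation-preserving isomorphism. By the inverse function theorem with parameters, $(\vp,0)$ has a unique preimage $(b,g)$ near $(b^*,1)$. It is smooth in $(\vp,x^0,v^0)$ up to $v^0=0$. Put $\ups(\vp)=(b,Y(g))$.

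The map $(b,g)\mapsto(b,Y(g),x(b)-X(g))$ is also an orientation-preserving local diffeomorphism, and it has the same last component. Comparing the two maps where that component vanishes shows that $\vp\mapsto\ups(\vp)$ is an orientation-preserving local diffeomorphism. For (1), take $g_h$ to be the $1$-jet of $\tau_h$ at its zero and use the uniqueness of the preimage.

Away from the nodes, $u_\ups$ is $u_i\circ\tau_i$ in the reference coordinates, and its marked points are $\tau_{j_l}^{-1}(y_l)$. These expressions are smooth up to $v^0=0$. For the reference $(x^*,0)$ they describe $g^{-1}b$, which is the point of the fiber $x=x^*$ with $P=\vp$. This proves (3), and it proves (2) except for the bound on $\dot u_\ups$ on the necks. There \eqref{action} gives
\[
w=\frac{w^0}{(1-a_hw^0)\,\Theta_h(z^0)} .
\]
So $\dot w/w$ is bounded, and so is $\dot z/z=\dot v_h/v_h-\dot w/w$. The bound on $\dot u_\ups$ now follows from \eqref{q}.
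\end{proof}

\subsection{Uniqueness of Limits}

\begin{lmm}\label{limits}
Suppose $(u_k,y_k)$ converges to $b\in\cM^{(0)}_\cT$ through $(x_k,v_k)$, and to $b'\in\cM^{(0)}_\cT$ through $(x'_k,v'_k)$. After passing to a subsequence and acting on the primed data by one element of $G$, we have $b'=b$, and $z'_{h,k}\circ z_{h,k}^{-1}\to\id$ locally uniformly on $\C$ for all $h\in\hat I$.
\end{lmm}

\begin{proof}
Fix $h'\in\hat I$ and put $Z_k=z'_{h',k}$. On a compact subset of $\C$, each map $z_{h,k}\circ Z_k^{-1}$ that is defined has derivative $c_k(1+o(1))$ for some constants $c_k$. Along a subsequence it therefore does one of three things. It converges to an affine isomorphism, or it converges to a finite constant, or it tends to $\infty$ away from at most one point.

Suppose the first case occurs for no $h$. Let $i\in I$ be maximal such that $z_{i,k}\circ Z_k^{-1}$ converges to a constant $a\in\Si_i-\{\infty\}$; the root has this property. If $a$ is not a node, then $q_k\circ Z_k^{-1}\to a$ on $\C$. If $a=x_h$, the third case holds for $h$, so $q_k\circ Z_k^{-1}$ converges to that node away from at most one point.

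Call a point of $\C$ \emph{exceptional} if it is a limit of marked points $Z_k(y_{k,l})$, or if $u_k\circ Z_k^{-1}$ converges uniformly to a constant on no neighborhood of it. By the previous paragraph, at most one point is exceptional. On the other hand, either $u'_{h'}$ is nonconstant, or $\Si_{h'}$ carries two marked points or nodes in $\C$. Above each such node lies a marked point or a nonconstant component. So there are at least two exceptional points, a contradiction.

Thus each $z'_{h',k}$ is asymptotically an affine function of some $z_{h,k}$. No two distinct coordinates of the same family are related in this way, so $h'\mapsto h$ is a bijection. The tree and the bubble map are recovered from the coordinates. Namely, $i<h$ exactly when $z_{i,k}\circ z_{h,k}^{-1}$ has a finite constant limit, and $j_l$ is the largest $i$ for which $z_{i,k}(y_{k,l})$ has a finite limit. These limits give the nodes and the marked points, and $u_i=\lim u_k\circ z_{i,k}^{-1}$. Hence the limiting affine maps define an isomorphism between $b$ and $b'$. It lies in $G$ because both maps are balanced.
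\end{proof}

\subsection{Proof of Proposition~\ref{param}}

Trivialize the bundle $\Ga_-(b)$ near $b^*$. Given a reference and a marked map $(u,y)$ close to the corresponding preglued maps, define
\[
\Psi(\vp)=\big(-\ka_\ups\xi,\ y(\ups)-y\big),\qquad\text{where}\quad\ups=\ups(\vp),\quad u=\exp_{u_\ups}\xi .
\]
The marked points are subtracted in the reference coordinates. Suppose $(u,y)\in\cM_{t\nu}$ and $\|\xi\|_{C^0}\le\epsilon_0$. By Proposition~\ref{solve},
\begin{equation}\label{zeros}
\Psi(\vp)=0\quad\Longleftrightarrow\quad(u,y)=\gamma_t(\ups(\vp)),
\end{equation}
and in that case $\|\xi\|_{p,1}\le C\vt$.

\medskip\noindent\emph{Step 1: the degree.}
Let $(u_k,y_k)$ converge to $b^*$ through $(x_k,v_k)$. Use these as references, and let $\Psi_k$ be the resulting maps. By Lemma~\ref{chart}(3), the $C^0$-distance from $u_k$ to $u_{\ups(0)}$ tends to zero. By Lemma~\ref{chart}(2), $\|\xi\|_{C^0}\le C|\vp|+o(1)$.

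Integrate Lemma~\ref{chart}(3) along the ray from $0$ to $\vp=(\xi',y')$. Since the necks have small area, this gives
\[
\|\xi+\xi'\circ q_\ups\|_2+|y(\ups)-y_k-y'|\le o(|\vp|)+o(1).
\]
Here the first error refers to $\vp\to0$ and $k\to\infty$, and the second to $k\to\infty$. By \eqref{kappa}, on a fixed smaller ball and for large $k$,
\[
|\Psi_k(\vp)-\vp|\le\tfrac12|\vp|+\epsilon_k,\qquad\epsilon_k\to0 .
\]
So $\Psi_k$ has degree one on this ball. All of its zeros there satisfy $|\vp|\le2\epsilon_k$, and at these zeros $\|\xi\|_{C^0}\to0$. With \eqref{zeros}, this proves the first assertion of (1).

\medskip\noindent\emph{Step 2: the derivative.}
Let $\ups(s)$ be a unit-speed line in the chart, and let $\xi_s$ be a smooth family of small vector fields with $\xi_0\in\tilde\Ga_+(\ups(0))$. Put $\zeta=\Pi_{\xi_0}^{-1}\frac d{ds}\exp\xi_s$ at $s=0$. By \eqref{jacobi} and Lemma~\ref{chart}(2),
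\[
\nabla_s\xi=\zeta-\dot u_\ups+O\big(|\xi_0|^2(1+|\zeta|)\big).
\]
Apply (T2a) to the family $\xi_s-(\ka\xi_s)\circ q_{\ups(s)}\in\tilde\Ga_+(\ups(s))$. Since $\ka\xi_0=0$, we obtain
\begin{equation}\label{derivative}
\frac d{ds}\ka_{\ups(s)}\xi_s=\ka\zeta-\ka\dot u_\ups+O\big(\|\xi_0\|_{p,1}(1+\|\zeta\|_{C^0})\big).
\end{equation}
By Lemma~\ref{chart}(2,3) and \eqref{kappa},
\begin{equation}\label{identity}
(\ka\dot u_\ups,\dot y(\ups))\longrightarrow\dot\vp\qquad\text{as }(\vp,x^0,v^0)\to(0,x^*,0).
\end{equation}

\medskip\noindent\emph{Step 3: the remaining assertions.}
By compactness, it suffices to prove them for large $k$ along a subsequence of any sequence with $t_k\to0$, $\ups_k\to(b^*,0)$ and $(u_k,y_k)=\gamma_{t_k}(\ups_k)\in\cM_{t_k\nu}$. Rotate so that $b_k\in\cB$, and take $(x(b_k),v_k)$ as the reference. Then Step~1 applies, and $\ups_k$ comes from a zero of $\Psi_k$ by Lemma~\ref{chart}(1).

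By \eqref{zeros}, $\|\xi\|_{p,1}\to0$ at all zeros of $\Psi_k$. Equations \eqref{derivative}, with $\zeta=0$, and \eqref{identity} show that $d\Psi_k\to\id$ at these zeros. So each zero is nondegenerate and positive. Since the degree is one, there is exactly one zero.

Suppose also that $(u_k,y_k)=\gamma_{t_k}(\ups_k')$ with $|\ups_k'|\to0$. Apply Lemma~\ref{limits}, followed by rotations tending to the identity. After this, $\ups_k'$ satisfies the hypotheses of Lemma~\ref{chart}(1). It then comes from a zero of $\Psi_k$ as well, and so equals $\ups_k$. This proves (2).

A small $C^0$-change in $(u,y)$ changes $\Psi$ by a uniformly small amount. By degree, a nondegenerate zero therefore has a zero of the perturbed map nearby. With \eqref{zeros}, this proves the second assertion of (1).

Finally, apply \eqref{derivative} to $\xi_s=\xi_{\ups(s),t_k}$. The left side vanishes, and $\zeta=\zeta(\dot\ups)$. By \eqref{tangent},
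\[
\ka\zeta=\ka\dot u_\ups+o(1)\,(1+|\ka\zeta|).
\]
By \eqref{identity}, the map $\dot\vp\mapsto(\ka\zeta,\dot y(\ups))$ tends to the identity. The chart preserves orientation, and the reference coordinates are holomorphic. This proves (3).\qed

\section{Appendix: Estimates on a Neck}

We use the following classical facts. Let $\eta$ be a compactly supported $L^p$ form of type $(0,1)$ on $\C$. Its Cauchy transform $f$, normalized by $f(0)=0$, solves $\dbar f=\eta$ and extends holomorphically over $\infty$. In the Euclidean metric,
\begin{equation}\label{cauchy}
\sup|z|^{-\alpha}|f|+\|df\|_{L^p}\le C\|\eta\|_{L^p},\qquad
\big\||z|^{-\alpha}df\big\|_{L^2}\le C\big\||z|^{-\alpha}\eta\big\|_{L^2}.
\end{equation}
The first inequality is in \cite[Chapter V]{A}. The second is Stein's theorem \cite{S} that the Beurling transform is bounded on $L^2(\C,|z|^{2a})$ for $|a|<1$.

\begin{lmm}\label{neck}
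If $f$ is a $\C^n$-valued $L^p_1$ function with compact support in a neck, there is $c\in\C^n$ such that
\[
\|df\|_p+|c|+\sup\rho^{-\alpha/2}|f-c|\le C\|\dbar f\|_p ,
\]
where the supremum is over the neck.
\end{lmm}

\begin{proof}
Extend $f$ by zero to the Riemann sphere with coordinates $z$ and $w=v_h/z$. Write $\dbar f=\eta_++\eta_-$, with $\eta_+$ supported in $|z|\ge|w|$ and $\eta_-$ in $|w|\ge|z|$. Let $f_+$ be the Cauchy transform of $\eta_+$ in the $z$-plane, and $f_-$ that of $\eta_-$ in the $w$-plane. Then $f-f_+-f_-$ is holomorphic on the sphere, so it is a constant $c$.

The $L^2$-norm of a one-form is conformally invariant, and its $L^p$-norm decreases when the metric grows. On the neck, $g_\ups\ge C^{-1}|dz|^2$ and $\rho\ge C^{-1}|z|^2$. So the norm $\|\cdot\|_p$ of a one-form is at most a constant times the sum of the two planar norms in \eqref{cauchy}. On the half $|z|\ge|w|$, which supports $\eta_+$, the two are equivalent. Hence
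\[
\|df_+\|_p+\sup\rho^{-\alpha/2}|f_+|\le C\|\dbar f\|_p .
\]
The same holds for $f_-$. The bound on $c$ follows because $f$ vanishes on the boundary of the neck.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{elliptic}]
On a neck, trivialize $u_\ups^*TV$ by a holomorphic chart of $V$. Since $|du_\ups|\le C$, we have $\nabla\xi=d\xi+O(|\xi|)$ and $D_\ups\xi=\dbar\xi+O(|\xi|)$. Apply Lemma~\ref{neck} to $\xi$ times a fixed cutoff function equal to $1$ on $|z|,|w|\le r_0/2$. This gives (1) on that part of the neck. Outside the regions $|z|,|w|\le r_0/4$, the data vary in a compact family, and the ordinary elliptic and Sobolev estimates apply.

For (2), the compact embedding $L^p_1\subset C^0$ gives a subsequence that converges locally uniformly away from the nodes. On the inner part of each neck, Lemma~\ref{neck} gives $|\xi_k-c_k|\le C\rho^{\alpha/2}$ with $c_k$ bounded. Pass to a subsequence along which $c_k\to c$. Then the limit $\xi$ tends to $c$ on both branches at the node, and the supremum norms converge.
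\end{proof}

\begin{thebibliography}{FOOO}

\bibitem[A]{A} L.~Ahlfors, \emph{Lectures on Quasiconformal Mappings}, 2nd ed., Amer. Math. Soc., 2006.

\bibitem[DW]{DW} A.~Doan and T.~Walpuski, \emph{Counting embedded curves in symplectic $6$-manifolds}, arXiv:1910.12338.

\bibitem[FO]{FO} K.~Fukaya and K.~Ono, \emph{Arnold conjecture and Gromov--Witten invariant}, Topology 38 (1999), 933--1048.

\bibitem[FOOO]{FOOO} K.~Fukaya, Y.-G.~Oh, H.~Ohta and K.~Ono, \emph{Exponential decay estimates and smoothness of the moduli space of pseudoholomorphic curves}, arXiv:1603.07026.

\bibitem[HT]{HT} M.~Hutchings and C.~H.~Taubes, \emph{Gluing pseudoholomorphic curves along branched covered cylinders II}, J. Symplectic Geom. 7 (2009), 29--133.

\bibitem[I]{I} E.~Ionel, \emph{Genus one enumerative invariants in $\mathbb P^n$ with fixed $j$ invariant}, Duke Math. J. 94 (1998), 279--324.

\bibitem[LT]{LT} J.~Li and G.~Tian, \emph{Virtual moduli cycles and Gromov--Witten invariants of general symplectic manifolds}, in Topics in Symplectic 4-Manifolds, International Press, 1998, 47--83.

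\bibitem[MS]{MS} D.~McDuff and D.~Salamon, \emph{$J$-holomorphic Curves and Symplectic Topology}, 2nd ed., Amer. Math. Soc., 2012.

\bibitem[P]{P} J.~Pardon, \emph{An algebraic approach to virtual fundamental cycles on moduli spaces of pseudo-holomorphic curves}, Geom. Topol. 20 (2016), 779--1034.

\bibitem[RRS]{RRS} J.~Robbin, Y.~Ruan and D.~Salamon, \emph{The moduli space of regular stable maps}, Math. Z. 259 (2008), 525--574.

\bibitem[RT]{RT} Y.~Ruan and G.~Tian, \emph{A mathematical theory of quantum cohomology}, J. Differential Geom. 42 (1995), 259--367.

\bibitem[S]{S} E.~M.~Stein, \emph{Note on singular integrals}, Proc. Amer. Math. Soc. 8 (1957), 250--254.

\bibitem[T]{T} C.~H.~Taubes, \emph{Self-dual connections on 4-manifolds with indefinite intersection matrix}, J. Differential Geom. 19 (1984), 517--560.

\bibitem[Z]{Z} A.~Zinger, \emph{Enumerative vs.\ symplectic invariants and obstruction bundles}, J. Symplectic Geom. 2 (2004), 445--543. Numbering follows arXiv:math/0201255.

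\bibitem[Z2]{Z2} A.~Zinger, \emph{Enumeration of genus-two curves with a fixed complex structure in $\mathbb P^2$ and $\mathbb P^3$}, J. Differential Geom. 65 (2003), 341--467.

\end{thebibliography}

\end{document}
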